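\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\mg}{\mathfrak{m}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\fg}{\mathfrak{f}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\no}{\medskip\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Anosov diffeomorphisms of codimension two and three on nilmanifolds}
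\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to commensurability and in all dimensions, the nilmanifolds which carry an Anosov diffeomorphism of codimension two or three. In codimension two they are the tori and the quotients attached to the Heisenberg group over a number field $K\ne\QQ$ with a real place. In codimension three there is an explicit list of families, indexed by number fields and by Galois invariant unions of cycles. In codimension four, deciding which nilpotent Lie groups occur already contains the totally real inverse Galois problem for the groups $\mathrm{PSL}_2(q)$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The problem of finding the compact manifolds which carry an Anosov diffeomorphism goes back to S. Smale \cite{Sm}. The expected answer is that every such map is conjugate to an affine map of an infranilmanifold. This is known when the manifold is an infranilmanifold \cite{Fr,Ma}, and under pinching or growth conditions \cite{BM,Ha}. It is also known when the \emph{codimension}, that is, the smaller of the dimensions of the stable and unstable bundles, is one. In that case J. Franks and S. Newhouse \cite{Fr,Ne} gave a complete answer: the manifold is a torus.

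Even if the conjecture is granted, one still has to say which nilmanifolds occur. J. Lauret \cite{L} showed that, without further restrictions, this contains a wild classification problem. The lists obtained since then bound the dimension (up to $8$ in \cite{LW}, and $9$ in \cite{MW}) or treat particular classes, such as Lie algebras with few generators \cite{Pa} or those attached to graphs \cite{DM,DW}. Here we follow Franks and Newhouse: we bound the codimension and leave the dimension free.

\begin{definition}
An automorphism $A$ of a rational nilpotent Lie algebra is \emph{Anosov} if its eigenvalues are algebraic units, none of absolute value $1$. Its \emph{index} is the number of eigenvalues of absolute value greater than $1$, counted with multiplicity.
\end{definition}

A nilmanifold carries an Anosov diffeomorphism of codimension at most $k$ exactly when its rational Lie algebra has an Anosov automorphism of index at most $k$ (see \S\ref{nil}). Lauret and C. Will \cite{LW} asked whether index two can occur on a non-abelian Lie algebra. The closest work to ours is that of J. Der\'e \cite{De}. He showed that it can, that the index is at least the nilpotency class $c$, and that equality is attained for every $c$. He also found the examples of signatures $\{2,4\}$ and $\{3,5\}$. One is led to the following questions.

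\begin{itemize}
\item[(i)] Which nilmanifolds carry an Anosov diffeomorphism of codimension two?
\item[(ii)] Which ones occur in codimension three, and in what dimensions?
\item[(iii)] What is the structure of the $c$-step examples of codimension $c$?
\item[(iv)] Up to what codimension can one expect an explicit list?
\end{itemize}

Our main result, Theorem \ref{main}, lists all rational Lie algebras with an Anosov automorphism of index at most three. This answers (i) and (ii). For (iii), we show that the Lie algebra is always a two-generator Lie algebra over a number field. For (iv), Theorem \ref{four} shows that a list in codimension four would decide cases of the inverse Galois problem. So three is the natural limit for a result of this kind.

We do not prove the conjecture above for arbitrary manifolds, not even in codimension two. What Theorem \ref{main} provides is the exact list that the conjecture predicts, up to finite covers, in codimensions two and three.

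The constructions use Galois descent and Pisot units, as in \cite{L,Pa,De}, and the Lie algebras of graphs of \cite{DM}, whose rational forms are studied in \cite{DW}. The main point is the converse. We attach a labelled graph to the eigenvalues, and show that a small index leaves very few possibilities for it.

\section{Anosov diffeomorphisms on nilmanifolds}\label{nil}

Commensurability classes of nilmanifolds correspond to isomorphism classes of rational nilpotent Lie algebras $\ngo$. By \cite{Fr,Ma}, an Anosov diffeomorphism of a nilmanifold is topologically conjugate to an affine map, whose linear part is an Anosov automorphism $A$ of $\ngo$. The conjugacy matches the unstable leaves, so their dimension is the index of $A$. Conversely, a power of any Anosov automorphism of $\ngo$ preserves a given lattice (see \cite{Dk}). Replacing $A$ by $A^{-1}$ exchanges the two bundles. Finally, a power of an Anosov diffeomorphism of an infranilmanifold lifts to a nilmanifold, so our results apply to that case after a finite cover.

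The semisimple part of $A$ is a rational automorphism with the same eigenvalues. We therefore \emph{assume that $A$ is semisimple}.

Let $\Qb\subset\CC$ be the field of algebraic numbers and $\GG$ its Galois group over $\QQ$. We write $\ell(\lambda)=\log|\lambda|$, and call $\lambda$ \emph{expanding} or \emph{contracting} according as $\ell(\lambda)>0$ or $\ell(\lambda)<0$. A \emph{Pisot unit} is an expanding algebraic unit whose other conjugates are all contracting. It is real (we allow it to be negative) and has degree at least two.

The sum of $\ell$ over the conjugates of a unit is zero. Hence every nonzero $A$-invariant rational subquotient of $\ngo$ has an expanding eigenvalue. If it has only one, then its characteristic polynomial is the minimal polynomial of a Pisot unit. In particular, each quotient of the lower central series contributes at least one to the index.

The second part of the next lemma is due to M. Mignotte \cite{Mi}.

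\begin{lemma}\label{pisot}
Let $\theta=\theta_1,\dots,\theta_d$ be the conjugates of a Pisot unit $\theta$.
\begin{itemize}
\item[(a)] $\ell(\theta\theta_j)\geq 0$ for all $j$, and the inequality is strict if $d\geq 3$.
\item[(b)] If $\prod\theta_j^{n_j}=1$ with integer exponents, then $n_1=\dots=n_d$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from $\ell(\theta)=\sum_{j\geq2}|\ell(\theta_j)|$. For (b), apply an element of $\GG$ so that $n_1$ becomes the largest exponent. Then
$$
0=\sum_j n_j\ell(\theta_j)=\sum_{j\geq2}(n_j-n_1)\ell(\theta_j),
$$
and every term of the last sum is non-negative.
\end{proof}

For a number field $L$, let $\Sigma(L)$ be the set of its embeddings in $\Qb$. By Dirichlet's unit theorem, the vectors $(\ell(\sigma u))_\sigma$, with $u$ a unit of $L$, form a lattice in
\begin{equation}\label{dir}
\Big\{x\in\RR^{\Sigma(L)}:\ x_{\bar\sigma}=x_\sigma,\ \ \sum x_\sigma=0\Big\}.
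\end{equation}
So any system of strict homogeneous linear inequalities which has a solution in \eqref{dir} is satisfied by a unit. For example, if $L\ne\QQ$ and $\tau\in\Sigma(L)$ is real, there is a unit which is expanding at $\tau$ and contracting at all other embeddings. We call it \emph{Pisot at $\tau$}.

\begin{lemma}\label{descent}
Suppose that $\ngo\otimes\Qb$ is a direct sum of ideals which are permuted transitively by $\GG$. Let $K$ be the fixed field of the stabilizer of one of them. Then $\ngo$ is isomorphic to a $K$-form of that ideal, viewed as a Lie algebra over $\QQ$.
\end{lemma}

\begin{proof}
The vectors of the ideal fixed by its stabilizer form a $K$-form $\mg$. Send $X\in\mg$ to $\sum\sigma X$, where $\sigma$ runs over representatives of the cosets of the stabilizer. This is an injective homomorphism $\mg\to\ngo$, and the dimensions over $\QQ$ agree.
\end{proof}

\section{Construction of examples}\label{cons}

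If $\mg$ is a rational Lie algebra and $K$ a number field, $\mg(K)$ denotes $\mg\otimes K$ viewed over $\QQ$. We use three kinds of $\mg$:
\begin{itemize}
\item the Heisenberg algebras $\hg_3$ and $\hg_5$;
\item the free $3$-step nilpotent Lie algebra $\fg$ on two generators, of dimension $5$;
\item the algebra $\sg_q$ with basis $Y,X_1,\dots,X_q,Z_1,\dots,Z_q$ and nonzero brackets $[Y,X_i]=Z_i$. Note that $\sg_1=\hg_3$.
\end{itemize}

The other examples come from graphs. Let $L$ be a number field, and let $X$ be a $\GG$-invariant simple graph with vertex set $\Sigma(L)$. The idempotents $e_\sigma$ form a basis of $L\otimes\Qb$ which is permuted by $\GG$. The span of the vectors $e_\sigma\wedge e_\tau$, for $\sigma,\tau$ not adjacent, is $\GG$-invariant. It therefore comes from a rational subspace $R_X\subset\Lambda^2_\QQ L$. We define the two-step Lie algebra
$$
\ggo(L,X)=L\oplus\big(\Lambda^2_\QQ L/R_X\big),\qquad [u,v]=u\wedge v\quad (u,v\in L).
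$$
Over $\Qb$, its derived algebra has a basis $\{Z_e\}$ indexed by the edges of $X$. Multiplication by $\lambda\in L^\times$ extends to an automorphism $A_\lambda$. Its eigenvalue on $e_\sigma$ is $\sigma\lambda$, and its eigenvalue on $Z_{\{\sigma,\tau\}}$ is $\sigma\lambda\cdot\tau\lambda$. Lemma \ref{pisot}(a) gives:
\begin{equation}\label{regular}
\parbox{0.82\textwidth}{if $X$ has valency $\Delta\geq2$ and $\theta\in L$ is Pisot at some real embedding, then $A_\theta$ is Anosov of index $\Delta+1$.}
\end{equation}

Suppose now that $X$ is a disjoint union of hexagons, and let $e^*$ be the edge opposite to $e$. A \emph{hexagonal quotient} of $\ggo(L,X)$ is the quotient by a rational subspace $I$ such that $I\otimes\Qb$ is spanned by vectors $Z_e-t_eZ_{e^*}$ with $t_e\ne0$, one for each pair $\{e,e^*\}$.

\begin{theorem}\label{main}
Let $\ngo$ be a non-abelian rational nilpotent Lie algebra. Below, $K$ and $L$ denote arbitrary number fields, different from $\QQ$, with at least one real embedding.
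\begin{enumerate}
\item $\ngo$ has an Anosov automorphism of index at most two if and only if $\ngo\simeq\hg_3(K)$.
\item $\ngo$ has an Anosov automorphism of index at most three if and only if it is isomorphic to one of the following:
\begin{itemize}
\item[(A)] $\sg_q(K)$ with $q\geq1$, or $\hg_5(K)$, or $\fg(K)$;
\item[(B)] $\hg_3(K)\oplus\QQ^r$ with $r\geq2$;
\item[(C)] $\ggo(L,X)$, where $X$ is a disjoint union of cycles;
\item[(D)] a hexagonal quotient of $\ggo(L,X)$, where $X$ is a disjoint union of hexagons.
\end{itemize}
\end{enumerate}
\end{theorem}

We construct the automorphisms now, and prove the converse in \S\ref{class}.

\begin{proof}[Proof of existence]
Fix a real embedding of $K$. For every $q$, it extends to a real embedding $\tau$ of an extension $K_q$ of degree $q$. For instance, one can adjoin a $q$-th root of a prime number unramified in $K$.

\no\emph{The algebras $\hg_3(K)$, $\hg_5(K)$ and $\fg(K)$.} Let $d=[K_2:\QQ]\geq4$, and write $\theta\mapsto\theta'$ for the conjugation of $K_2/K$. Let $\tau'$ be the other embedding of $K_2$ which agrees with $\tau$ on $K$; it is also real. Consider the vector with entries $3$ at $\tau$, $-2$ at $\tau'$, and $-1/(d-2)$ elsewhere. It lies in \eqref{dir}. Hence there is a unit $\theta\in K_2$, Pisot at $\tau$, such that $\theta\theta'^2$ is contracting at $\tau$.

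Multiplication by $\theta$ is a $K$-linear map $B$ of $K_2\simeq K^2$, with determinant $\xi=\theta\theta'$. Over $\QQ$, each of the maps $B$, $\xi B$ and multiplication by $\xi$ on $K$ has exactly one expanding eigenvalue, and all its other eigenvalues are contracting. So $B$ extends to an Anosov automorphism of index $2$ of $\hg_3(K)$, and to one of index $3$ of $\fg(K)$. Likewise $B\oplus B$ extends to one of index $3$ of $\hg_5(K)$. Adding a Pisot unit of degree $r$, acting on $\QQ^r$, gives (B).

\no\emph{The algebra $\sg_q(K)$.} Write it as $K\oplus K_q\oplus K_q$, where the bracket of the first two summands is their product in the third. Choose $\eta\in K$ and $\theta\in K_q$, both Pisot at $\tau$. For large $n$, the unit $\eta\theta^n$ of $K_q$ is Pisot at $\tau$ as well. Multiplication by $(\eta,\theta^n,\eta\theta^n)$ is then Anosov of index $3$.

\no\emph{Case} (C) is \eqref{regular} with $\Delta=2$.

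\no\emph{Case} (D). Let $m$ be the number of hexagons. The partition of $\Sigma(L)$ into pairs of opposite vertices is $\GG$-invariant. So is the partition into triples of alternate vertices. They are thus given by restriction to subfields $L_1$ and $L_2$, of degrees $3m$ and $2m$. If $\lambda=yw$ with $y\in L_1^\times$ and $w\in L_2^\times$, then $A_\lambda$ has the same eigenvalue on $Z_e$ and $Z_{e^*}$. It therefore descends to every hexagonal quotient.

Let $v_0,\dots,v_5$ be a hexagon with $v_0$ real. Complex conjugation acts on it as the identity or as $v_i\mapsto v_{-i}$. Put $\delta=1/4$ if $m>1$, and $\delta=0$ if $m=1$. Define a vector on $\Sigma(L_1)$ by giving it the value $-2+\delta$ at $\{v_0,v_3\}$, the value $1+\delta$ at $\{v_1,v_4\}$ and $\{v_2,v_5\}$, and the value $-\delta/(m-1)$ elsewhere. Define a vector on $\Sigma(L_2)$ by the values $-3/2$ at $\{v_0,v_2,v_4\}$, $3/2$ at $\{v_1,v_3,v_5\}$, and $0$ elsewhere. Both lie in the corresponding spaces \eqref{dir}.

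Their sum, as a function on $\Sigma(L)$, takes on $v_0,\dots,v_5$ the values
$$
-\tfrac72+\delta,\quad \tfrac52+\delta,\quad -\tfrac12+\delta,\quad -\tfrac12+\delta,\quad -\tfrac12+\delta,\quad \tfrac52+\delta,
$$
and is negative on the other hexagons. The total over the two ends of an edge is positive for the opposite edges $v_1v_2$ and $v_4v_5$, and negative for all others. By Dirichlet's theorem there are units $y,w$ whose logarithms give the same signs. Then $A_{yw}$ is Anosov of index $2+1$ on the quotient.
\end{proof}

\begin{example}
Let $C$ be a cubic field and $F$ a real quadratic field, with conjugation $a\mapsto a'$. On $(C\otimes F)\oplus\Lambda^2_\QQ C$ put
$$
[u\otimes a,\,v\otimes b]=(ab'+a'b)\,u\wedge v .
$$
This is a $9$-dimensional algebra of type (D). Over $\Qb$ the generators are $X_i^\pm$, $i=1,2,3$, and the hexagon joins $X_i^+$ to $X_j^-$ for $i\ne j$. Anosov Lie algebras with six generators and three-dimensional derived algebra are studied in \cite{MW}.
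\end{example}

\section{The classification}\label{class}

Let $A$ be a semisimple Anosov automorphism of a non-abelian $\ngo$, and put $V=\ngo/[\ngo,\ngo]$.

Suppose first that $\ngo$ is two-step, and put $W=[\ngo,\ngo]$. Then $\ngo$ is determined by the kernel of the bracket $\Lambda^2V\to W$. The \emph{graph of $A$} has as vertices the eigenvalues of $A$ on $V$. Two vertices $\lambda,\mu$ are joined if the corresponding eigenspaces do not commute; a loop can occur only at a multiple eigenvalue. We give this edge the \emph{label} $\lambda\mu$. The following facts are immediate.

\begin{itemize}
\item[(G1)] The labels are the eigenvalues of $A$ on $W$, and $\GG$ acts on the graph compatibly with the labels.
\item[(G2)] Two different edges with the same label are disjoint.
\item[(G3)] Suppose that the eigenvalues on $V$ are simple and that each label occurs on only one edge. Then the kernel of the bracket is spanned over $\Qb$ by the products of non-adjacent eigenvectors.
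\end{itemize}

\begin{lemma}\label{first}
Suppose that $\ngo$ is two-step and that $A$ has only one expanding eigenvalue $\theta$ on $V$. Then $\ngo\simeq\ggo(\QQ(\theta),X)$, where $X$ is the graph of $A$. The valency of $X$ is the number of expanding eigenvalues on $W$, and $\theta$ has degree at least $3$.
\end{lemma}

\begin{proof}
We can identify $V$ with $\QQ(\theta)$, on which $A$ acts by multiplication by $\theta$. The degree is at least $3$, since otherwise the only possible label would be $\pm1$. By Lemma \ref{pisot}(b), distinct edges have distinct labels, so (G3) applies. By Lemma \ref{pisot}(a), the expanding labels are those of the edges at $\theta$.
\end{proof}

The next result holds in every codimension.

\begin{proposition}\label{minimal}
Suppose that $\ngo$ is $c$-step, with $c\geq2$, and that $A$ has index $c$. Then $\ngo$ is a two-generator Lie algebra $\mg$ over a number field $K\ne\QQ$ with a real embedding, viewed over $\QQ$. For odd $j\leq c$, the $j$-th quotient of the lower central series of $\mg$ has dimension at least two over $K$.
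\end{proposition}

\begin{proof}
Each quotient of the lower central series has exactly one expanding eigenvalue. Let $\theta=\theta_1,\dots,\theta_d$ be the eigenvalues on $V$. Let $X_1,\dots,X_d$ be corresponding eigenvectors in an $A$-invariant rational complement of $[\ngo,\ngo]$. Apply Lemma \ref{first} to the two-step quotient of $\ngo$. Its graph is a perfect matching $i\leftrightarrow i'$, and $d\geq4$.

In the graded Lie algebra associated with $\ngo\otimes\Qb$, unmatched generators commute. So this algebra is spanned by iterated brackets which involve a single matched pair. Every eigenvalue of $A$ is therefore of the form $\theta_k^p\theta_{k'}^q$, with $p,q\geq0$ and $p+q\geq1$.

Let $i\ne j$ be unmatched, and suppose that $[X_i,X_j]\ne0$ in $\ngo\otimes\Qb$. Then $\theta_i\theta_j\theta_k^{-p}\theta_{k'}^{-q}=1$ for some $k,p,q$. One of $i,j$, say $j$, lies outside $\{k,k'\}$. In this relation $\theta_j$ has exponent $1$ and $\theta_{j'}$ has exponent $0$, which contradicts Lemma \ref{pisot}(b).

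Hence the subalgebras generated by different matched pairs commute. By the same lemma they have no eigenvalue in common. So $\ngo\otimes\Qb$ is their direct sum, and Lemma \ref{descent} applies. The field is $K=\QQ(\theta_1\theta_{1'})$, which is generated by a Pisot unit. A nilpotent $K$-form has the same number of generators, so $\mg$ is generated by two elements.

Some element of $\GG$ sends $\theta_1$ to $\theta_{1'}$, and hence exchanges them. If $\theta_1^p\theta_{1'}^q$ occurs in degree $j=p+q$ of the first summand, then so does $\theta_1^q\theta_{1'}^p$. For odd $j$ these two numbers are different, by Lemma \ref{pisot}(b).
\end{proof}

The remaining case is the one in which the eigenvalues can satisfy non-trivial relations.

\begin{proposition}\label{twoone}
Suppose that $\ngo$ is two-step with center $W$, and that $A$ has two expanding eigenvalues on $V$ and one on $W$. Then $\ngo$ is $\sg_q(K)$ or $\hg_5(K)$, or is of type \textup{(C)} or \textup{(D)}.
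\end{proposition}

\begin{proof}
The labels are the conjugates of a Pisot unit $\xi$, and each is a simple eigenvalue on $W$. Let $m$ be their number. Since $W$ is the center, the graph has no isolated vertex. An edge labelled $\xi$ must contain an expanding vertex. By (G2) there are at most two such edges, and by (G1) all labels occur equally often. Note also that an edge with an expanding label has label $\xi$.

We first dispose of one situation which will come up several times.

\no\emph{Claim. If every vertex has exactly one neighbour (possibly itself), then $\ngo$ is $\hg_3(K)$ or $\hg_5(K)$, with $K=\QQ(\xi)$.}

\smallskip
For a label $\zeta$, let $U_\zeta\subset V\otimes\Qb$ be the sum of the eigenspaces of the vertices which lie on an edge labelled $\zeta$. Then $V\otimes\Qb=\bigoplus U_\zeta$, and different summands commute. Since $W$ is the center, each $U_\zeta$ generates a Heisenberg algebra. The contracting part of $U_\xi$ is isotropic and has codimension at most two, so $\dim U_\xi\leq4$. The claim follows from Lemma \ref{descent}, because a Heisenberg algebra has only one $K$-form.

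\smallskip
Each irreducible factor of the characteristic polynomial of $A$ on $V$ has an expanding root. This leaves three cases.

\no\emph{Case 1: the polynomial is the square of the minimal polynomial of a Pisot unit $\theta$.} By Lemma \ref{pisot}(a) and hyperbolicity, every edge at $\theta$ has an expanding label, which must be $\xi$. So $\theta$, and hence every vertex, has exactly one neighbour. The claim applies.

\no\emph{Case 2: the polynomial is the product of the minimal polynomials of two non-conjugate Pisot units $\theta$ and $\eta$.} Call an edge \emph{inner} if its ends are conjugate, and \emph{mixed} otherwise. As in Case 1, there is at most one inner edge at $\theta$, and its label is $\xi$. The same holds at $\eta$. If there are no mixed edges, the claim applies. So suppose that there are mixed edges. Then every vertex lies on one.

There are then no inner edges. Suppose, say, that the $d$ conjugates of $\theta$ carry inner edges. These form a perfect matching, and exactly one of them is labelled $\xi$, namely the one at $\theta$. Hence $m=d/2$. By (G2), a mixed edge labelled $\xi$ cannot contain $\theta$, so it contains $\eta$, and there is at most one. There are thus at most $m<d$ mixed edges, which is too few to cover the conjugates of $\theta$.

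Let $p$ and $q$ be the valencies of $\theta$ and $\eta$. At least $p-1$ edges at $\theta$ have a contracting label. Their other ends are conjugates $\mu$ of $\eta$ with $\ell(\mu)<-\ell(\theta)$. So $p\geq2$ implies $\ell(\eta)>\ell(\theta)$. In the same way, $q\geq2$ implies $\ell(\theta)>\ell(\eta)$. We may therefore assume that $p=1$. If also $q=1$, the claim applies. Let $q\geq2$, so that the graph is a disjoint union of stars centered at the conjugates of $\eta$.

We show that each label occurs only once. Suppose that each occurs twice. The two edges with a given label belong to different stars, by (G2). Form the multigraph $Y$ whose vertices are the conjugates of $\eta$ and whose edges are the labels, each label joining the centers of its two stars. It has valency $q$ and no loops. The two edges labelled $\xi$ are disjoint, so one contains $\theta$ and the other contains $\eta$. In particular, $\xi$ is incident with $\eta$ in $Y$.

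If a label $\zeta$ is incident with $\mu$ in $Y$, then $\zeta/\mu$ is a conjugate of $\theta$. It equals $\theta$ only when $\zeta=\xi$ and $\mu\ne\eta$. Consequently,
\begin{equation}\label{flag}
\ell(\zeta)<\ell(\mu)\qquad\text{if }\zeta\ne\xi\text{ or }\mu=\eta.
\end{equation}
Let $S$ be a set of vertices of $Y$ not containing $\eta$. It meets at least $q|S|/2\geq|S|$ edges. If $\xi$ is one of them, then $\xi$ has only one end in $S$, and $S$ meets at least $|S|+1$ edges. By Hall's marriage theorem, we can assign to the vertices $\mu$ distinct incident edges $\zeta(\mu)$, with $\zeta(\eta)=\xi$. The labels which are not used are contracting, so \eqref{flag} gives
$$
0=\sum_\zeta\ell(\zeta)\leq\sum_\mu\ell(\zeta(\mu))<\sum_\mu\ell(\mu)=0.
$$
This is a contradiction.

Hence (G3) applies, and $\ngo\otimes\Qb$ is a direct sum of copies of $\sg_q\otimes\Qb$, one for each star. By Lemma \ref{descent}, $\ngo$ is a form of $\sg_q$ over $K=\QQ(\eta)$. The line of the center of the star and the span of its leaves are both defined over $K$. Taking a $K$-basis $Y$ of the first and $X_1,\dots,X_q$ of the second, we see that $\ngo\simeq\sg_q(K)$.

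\no\emph{Case 3: the polynomial is irreducible.} Then $\GG$ is transitive on the vertices, so the graph $X$ is regular, of valency $\Delta$ say. Let $\lambda_1,\lambda_2$ be the expanding vertices. Put $x_i=\ell(\lambda_i)$, and assume $x_1\geq x_2$. We have
\begin{equation}\label{mass}
\sum_{\mu\text{ contracting}}|\ell(\mu)|=x_1+x_2\leq2x_1 .
\end{equation}
So there is at most one vertex $\nu$ with $\ell(\nu)<-x_1$. An edge at $\lambda_1$ whose label is not $\xi$ must end at such a vertex. Hence $\Delta\leq2$. If $\Delta=1$, the claim applies.

Let $\Delta=2$. Then $\lambda_1$ lies on an edge $\{\lambda_1,\alpha\}$ labelled $\xi$ and on the edge $\{\lambda_1,\nu\}$. By its uniqueness, $\nu$ is real. So we can identify $V$ with the field $L=\QQ(\nu)$, which has a real embedding. If each label occurs once, then (G3) gives $\ngo\simeq\ggo(L,X)$, which is of type (C).

Otherwise there is a second edge labelled $\xi$. It is disjoint from the first, so it has the form $\{\lambda_2,\beta\}$. The other edge at $\lambda_2$ ends at a vertex $\nu'$ with $\ell(\nu')<-x_2$. If $\nu'\ne\nu$, then $|\ell(\nu)|+|\ell(\nu')|>x_1+x_2$, contrary to \eqref{mass}. Therefore
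$$
\alpha,\ \lambda_1,\ \nu,\ \lambda_2,\ \beta
$$
is a path with five distinct vertices, whose first and last edges have the same label.

By transitivity, every vertex is the midpoint of such a path. If $e_1,\dots,e_r$ are the consecutive edges of a cycle of $X$, it follows that $r\geq5$ and that $e_i$ and $e_{i+3}$ have the same label for all $i$ modulo $r$. Each label occurs only twice, so $e_{i+6}=e_i$ and $r=6$. Thus $X$ is a union of hexagons, and two edges have the same label exactly when they are opposite. The brackets along two opposite edges are nonzero vectors of the same eigenline of $W\otimes\Qb$. So $\ngo$ is a hexagonal quotient of $\ggo(L,X)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $A$ have index at most three. Inside the center of $\ngo$, choose an $A$-invariant complement $\ag$ to the intersection of the center with $[\ngo,\ngo]$. Then choose an $A$-invariant complement $\ngo_1\supset[\ngo,\ngo]$ to $\ag$ in $\ngo$. We obtain a direct sum of ideals $\ngo=\ngo_1\oplus\ag$, in which the center of $\ngo_1$ lies in its derived algebra.

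The numbers of expanding eigenvalues on the successive quotients of the lower central series of $\ngo_1$ are
$$
(1,1),\qquad(1,1,1),\qquad(1,2)\qquad\text{or}\qquad(2,1).
$$
In the first case, Proposition \ref{minimal} gives $\ngo_1\simeq\hg_3(K)$. In the second, it gives a $3$-step algebra on two generators of dimension at least $5$ over $K$, so $\ngo_1\simeq\fg(K)$. In the third, Lemma \ref{first} shows that $\ngo_1$ is of type (C). The fourth is Proposition \ref{twoone}.

Finally, if $\ag\ne0$, then $\dim\ag\geq2$ and $\ag$ contributes to the index. This can only happen in the first case, with total index three, and it gives (B).
\end{proof}

We can now return to the questions in \S\ref{intro}.

\no{\bf Question (i).} A nilmanifold other than a torus carries an Anosov diffeomorphism of codimension two if and only if its fundamental group is commensurable with the Heisenberg group over the integers of a number field $K\ne\QQ$ with a real place. If $K$ has $r_1$ real and $r_2$ complex places, the universal cover is $H_3(\RR)^{r_1}\times H_3(\CC)^{r_2}$. Such manifolds exist exactly in dimensions $6,9,12,\dots$, and their first Betti number is two thirds of their dimension.

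\no{\bf Question (ii).} The list is given by Theorem \ref{main}(2). As a consequence, \emph{there is an $n$-dimensional Lie algebra without abelian factor which has an Anosov automorphism of index at most three if and only if $n\geq6$ and $n$ is not prime}. Indeed, the algebras in (A), (C) and (D) have dimensions $(2q+1)m$ with $m\geq2$, $2d$ with $d\geq3$, and $9m$, respectively. Conversely, every odd composite number is the dimension of some $\sg_q(K)$. The number $2d$ is obtained from a real cyclic field of degree $d$ and a $d$-cycle.

\no{\bf Question (iii).} This is answered by Proposition \ref{minimal}. It gives in particular
$$
\dim\ngo\geq2\big(c+\lceil c/2\rceil\big)\geq3c .
$$
So if one bundle of an Anosov diffeomorphism of a $c$-step nilmanifold, $c\geq2$, has dimension $c$, then the other has dimension at least $2c$. For arbitrary codimension, the sharp bound is $\dim\ngo\geq2c+2$ (see \cite{L}).

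\no{\bf Question (iv).} By \eqref{regular}, every Galois invariant cubic graph on the embeddings of a field with a real place gives an example of index four. The resulting dependence on Galois theory is already visible at the level of Lie groups.

For a graph $X$, let $N_X$ be the simply connected two-step nilpotent Lie group defined in \cite{DM}. Its Lie algebra has generators $e_a$ indexed by the vertices, and its only relations are $[e_a,e_b]=0$ for $a,b$ not adjacent.

\begin{theorem}\label{four}
Let $X$ be a cubic graph whose automorphism group $G$ is non-abelian simple and acts simply transitively on the vertices. Then some compact quotient $N_X/\Gamma$ carries an Anosov diffeomorphism of codimension at most four if and only if $G$ is the Galois group over $\QQ$ of a totally real number field.
\end{theorem}

\begin{proof}
Let $L$ be totally real and Galois over $\QQ$, with group $G$. Then $\GG$ acts on $\Sigma(L)$ through a simply transitive action of $G$. So we can identify $\Sigma(L)$ with the vertex set of $X$ in such a way that $X$ is $\GG$-invariant. The idempotents $e_\sigma$ are real, so $\ggo(L,X)\otimes\RR$ is the Lie algebra of $N_X$. By \eqref{regular}, there is an Anosov automorphism of index four.

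Conversely, let $\ngo$ be a rational form of the Lie algebra of $N_X$, with an Anosov automorphism $A$ of index at most four. We first show that a nonzero $v\in V\otimes\CC$ satisfies $\rank\ad v\leq3$ only if it is a multiple of some $e_a$.

Suppose that $v$ has nonzero coordinates at two vertices $a$ and $b$. Diagonal automorphisms degenerate $v$ to a vector $v_0$ supported exactly on $\{a,b\}$, so $\rank\ad v\geq\rank\ad v_0$. The latter is the number of vertices other than $a,b$ which are adjacent to $a$ or $b$, plus one if $a$ and $b$ are adjacent. This is at least four, unless $a$ and $b$ have the same neighbours outside $\{a,b\}$. In that case the transposition of $a$ and $b$ would be a non-trivial automorphism of $X$ with fixed points, which is excluded.

The lines $\CC e_a$ thus form a finite set defined by rational conditions. They are defined over $\Qb$, and both $\GG$ and $A$ permute them, preserving adjacency. We obtain a homomorphism $\rho:\GG\to G$. Complex conjugation lies in its kernel, because the lines are real.

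A power of $A$ fixes each line. Each orbit of $\rho(\GG)$ spans a rational subspace of $V$ which is invariant under this power, and so contains an expanding eigenvalue. There is also an expanding eigenvalue on $[\ngo,\ngo]$. Hence the number of orbits, which is $[G:\rho(\GG)]$, is at most three. A non-abelian simple group has no subgroup of index two or three, so $\rho$ is onto. The fixed field of its kernel is totally real, with Galois group $G$.
\end{proof}

\begin{remark}
B. Xia and T. Fang \cite{XF} proved that for every prime power $q\geq5$, $q\ne7$, there is a cubic graph whose automorphism group is $\mathrm{PSL}_2(q)$ and acts simply transitively on the vertices. A list of the Lie groups which occur in codimension four would therefore tell which of these groups are Galois groups of totally real fields. To our knowledge this is open in general.
\end{remark}

\begin{remark}
Different data in Theorem \ref{main} may give isomorphic Lie algebras. For example, with $X$ a triangle, every cubic field gives the free two-step algebra on three generators. For cycles of length at least five, however, the rank argument in the proof of Theorem \ref{four} recovers the vertex lines as those with $\rank\ad v=2$. In that case $\ggo(L,X)$ determines the pair $(L,X)$ up to isomorphism.
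\end{remark}

\end{document}
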